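# Ramsey arrowing is coNP-complete for all pairs of graphs that contain cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed graphs $F$ and $H$, the $(F,H)$-Arrowing problem asks whether every red/blue edge-colouring of a given graph contains a red $F$ or a blue $H$. Burr proved in 1990 that it is coNP-complete when each of $F,H$ is 3-connected or a triangle. We prove that it is coNP-complete whenever $F$ and $H$ each contain a cycle, with no connectivity assumption. We also determine its complexity for every $F$ when $H$ is 2-connected.

## 1. Introduction

All graphs are finite and simple, and copies need not be induced. We write $G\to(F,H)$ if every red/blue colouring of $E(G)$ contains a red $F$ or a blue $H$. Deciding this for fixed $F,H$ is in coNP. Isolated vertices of $F$ and $H$ do not affect the complexity, so we assume that there are none. The path on $n$ vertices is $P_n$.

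### Previous results

Hassan, Hemaspaandra and Radziszowski [11] conjectured that every $(F,H)$-Arrowing problem is in P or coNP-complete. The main results so far are the following.

* Burr [4] proved coNP-completeness when each of $F,H$ is 3-connected or $K_3$. He gave polynomial algorithms when both are stars or one is a matching.
* Pairs of paths are classified in [11].
* Hassan [9] proved that $(K_{1,n},H)$-Arrowing is coNP-complete for all $n\ge2$ and all 2-connected $H$, except for $(P_3,K_3)$, which is in P. He conjectured that hardness for $(P_3,H)$ implies hardness for $(F,H)$ for all nontrivial $F$.
* Hassan [10] obtained further cases from gadgets found by computer. That 2026 paper describes the general classification as wide open.
* Related edge-colouring problems have been classified when monochromatic odd cycles and cliques are forbidden homomorphically [2], and when arbitrary coloured cliques are forbidden [1].

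### New results

**Theorem 1.**

(a) If $F$ and $H$ each contain a cycle, then $(F,H)$-Arrowing is coNP-complete.

(b) If $H$ contains a cycle and $k\ge2$, then it is coNP-complete to decide whether every $k$-edge-colouring of a given graph contains a monochromatic $H$.

Both statements hold for inputs of bounded maximum degree.

**Theorem 2.** Let $H$ be 2-connected and let $F$ be any graph. Then $(F,H)$-Arrowing is in P if

* $F$ is a matching, or
* $H=K_3$ and every component of $F$ has at most two edges.

In all other cases it is coNP-complete.

Theorem 2 proves Hassan's conjecture for all 2-connected $H$, with "nontrivial" meaning "not a matching". We do not settle the whole dichotomy conjecture. It remains open only for pairs in which one graph is a forest and the other is not 2-connected.

### Method

Classical reductions store a truth value in one edge and transmit it by signal senders [5]. They use high connectivity to avoid unintended copies of $F$ and $H$ when gadgets are glued together.

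We instead store a truth value in a large graph, as the most frequent colour among certain monochromatic subgraphs. The girth Ramsey theorem of Reiher and Rödl [12] lets us arrange that, locally, all gluing takes place along single vertices and edges. It then suffices to find an invariant that survives such gluing and excludes a red $F$ and a blue $H$.

Large variable gadgets, and the transfer of colours across a vertex cut, are used for cliques in [1]. Our random wiring is in the spirit of the sparse incomparability lemma [7]. It is used only to produce an object of constant size, so the reduction is deterministic.

## 2. Gluing

Fix integers $k\ge2$ and $L\ge3$. A *coloured graph* has its edges coloured from $[k]=\{1,\dots,k\}$.

A union $G_1\cup G_2$ is a *sum* if $V(G_1)\cap V(G_2)$ has at most one vertex or is an edge of both graphs. For coloured graphs, a shared edge must have the same colour in both. Each $G_i$ is an induced subgraph of the sum. Every induced subgraph of the sum is a sum of induced subgraphs of $G_1$ and $G_2$.

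A *safe class* is a class of coloured graphs that is closed under isomorphisms, subgraphs and sums, and contains a graph whenever it contains all its subgraphs on at most $L$ vertices. Its members are called *safe*.

A *forest of copies* of $D$ is a set of copies of $D$ that can be ordered so that each forms a sum with the union of its predecessors. We use the girth Ramsey theorem [12, Theorem 1.7] in its ordered form, for which see also [13, Theorem 3.1].

**Theorem 3 (Reiher–Rödl).** Let $D$ be a graph with linearly ordered vertices, and let $r,n\ge1$. There are a finite ordered graph $\Gamma$ and a set $\mathcal D$ of order-preserving copies of $D$ in $\Gamma$ such that:

1. every $r$-colouring of $E(\Gamma)$ makes some member of $\mathcal D$ monochromatic;
2. every set of at most $n$ members of $\mathcal D$ is contained in a forest of copies that is a subset of $\mathcal D$.

We call a set of copies *$r$-Ramsey* if it satisfies 1, and *sparse* if it satisfies 2 with $n=L^2$.

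**Lemma 4.** Let $\mathcal D$ be sparse, and colour its union. Extend each $D'\in\mathcal D$ to a safe coloured graph by adding edges and private new vertices. Added edges may join two vertices of $D'$. Then no added edge belongs to another extension, and the union of all the extensions is safe.

*Proof.* Two members of $\mathcal D$ lie in a common forest of copies, so they meet in at most one vertex or in an edge of both. This gives the first claim.

A subgraph of the union on at most $L$ vertices is covered by at most $L+\binom L2\le L^2$ extensions. The corresponding members of $\mathcal D$ lie in a forest of copies. The extensions of the members of that forest form an iterated sum, which is safe. ∎

## 3. A general reduction

Fix graphs $F_1,\dots,F_k$ and a safe class. A coloured graph is *bad* if, for some $a$, it contains $F_a$ in colour $a$.

Let $\Lambda$ be a finite set of *labels*. Each label has a *type* $\{i,j\}$, where $i,j\in\{0,1,2,3\}$ may be equal. In a *labelled graph*, each vertex has a *class* in $\{0,1,2,3\}$, and each edge has a label whose type consists of the classes of its ends. A map $\beta:\Lambda\to[k]$ turns a labelled graph $B$ into a coloured graph $B^\beta$.

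**Proposition 5.** Let $B$ be a labelled graph in which every label occurs. Let $x_i$ be a label of type $\{i,i\}$ for $i=1,2,3$. Suppose that:

* **(Y)** for every non-constant $(a_1,a_2,a_3)\in[k]^3$, some $\beta$ with $\beta(x_i)=a_i$ for all $i$ makes $B^\beta$ safe;
* **(N)** if $\beta(x_1)=\beta(x_2)=\beta(x_3)$, then $B^\beta$ is bad.

Then, on graphs of bounded degree, it is NP-hard to distinguish those that have a safe colouring from those whose colourings are all bad.

*Proof.* We reduce from $k$-colourability of 3-uniform hypergraphs of maximum degree at most a constant $d$.

This problem is NP-hard for suitable $d$. Indeed, colourability is NP-hard for hyperedges of sizes 2 and 3 with no degree bound [8]. Deleting a hyperedge from a minimal non-$k$-colourable 3-uniform hypergraph gives a colourable gadget that forces two vertices to have equal colours. Chains of these gadgets duplicate vertices, which bounds the degrees and turns pairs into triples.

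Put $p=3d$. Steps 1–3 construct objects that do not depend on the input.

### Step 1: the constraint gadget

We construct a labelled graph $C$ with two properties:

* $C^\beta$ is safe whenever $B^\beta$ is safe;
* every colouring of $C$ contains a labelled copy of $B$ on which the colour of an edge depends only on its label.

A closely related statement appears in [3, Theorem 2.5].

Process the labels one at a time, starting with $B$. Let $B'$ be the current graph and $\ell$ the current label. Take a sparse $k$-Ramsey system of copies of the graph formed by the $\ell$-edges of $B'$.

If $\ell$ has type $\{i,i\}$, give every vertex of the system class $i$.

If $\ell$ has type $\{i,j\}$ with $i\ne j$, apply Theorem 3 with class $i$ ordered before class $j$. In each copy, replace each vertex $v$ by $(v,i)$ or $(v,j)$, according to its class in that copy. An edge $uv$ with $u<v$ becomes $(u,i)(v,j)$ in every copy containing it. Shared edges therefore remain shared, and no new intersections arise. The system is still sparse and $k$-Ramsey, and its vertices now have well-defined classes.

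Extend each member of the system to a labelled copy of $B'$, using private new vertices. The union is the next graph. By Lemma 4, it is safe under $\beta$ whenever $B'$ is. Each of its colourings contains a labelled copy of $B'$ whose $\ell$-edges are monochromatic. Applying this fact to the labels in reverse order shows that the final graph $C$ has both properties.

Let $D_i$ be the graph formed by the $x_i$-edges of $C$. These three graphs are vertex-disjoint because they lie in different classes. Put $D=D_1\cup D_2\cup D_3$. From (Y) and (N) we obtain:

* **(C1)** for every non-constant $(a_1,a_2,a_3)$, some safe colouring of $C$ gives all edges of $D_i$ colour $a_i$, for each $i$;
* **(C2)** every colouring of $C$ in which $D$ is monochromatic is bad.

By (C1), each $D_i$ is safe in each single colour. Hence so is their disjoint union $D$.

### Step 2: a graph with many ports on few edges

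Let $\mathcal D$ be a sparse $k$-Ramsey system of copies of $D$, and let $T$ be its union. Put
$$\kappa=|\mathcal D|,\qquad \delta=\frac1{k\kappa},\qquad \eta=\frac{\delta^3}{30p^2},\qquad \varepsilon=\frac{\delta^3\eta}{25}.$$
Choose an integer $r\ge e(T)/\varepsilon$. Let $\mathcal T$ be a sparse $r$-Ramsey system of copies of $T$, and let $U$ be its union.

Let $\mathcal T_0\subseteq\mathcal T$ be a minimal $r$-Ramsey subsystem, and let $E_0$ be the set of edges it covers. Each $e\in E_0$ lies in at least $r$ members of $\mathcal T_0$. Otherwise, colour the edges so that no member avoiding $e$ is monochromatic. Each member containing $e$ forbids at most one colour for $e$, so $e$ can be recoloured to leave no member monochromatic. Consequently
$$|E_0|\le e(T)|\mathcal T_0|/r\le\varepsilon|\mathcal T_0|.$$

Fix a copy of the system $\mathcal D$ inside each member of $\mathcal T$. The resulting copies of $D$ inside members of $\mathcal T_0$ are called *ports*. They form a set $\Sigma$ of size $\kappa|\mathcal T_0|$, with these properties:

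* **(U1)** every $k$-colouring of $U$ has at least $|\Sigma|/\kappa$ monochromatic ports;
* **(U2)** if $U$ is monochromatic and some of its ports are extended to safe graphs as in Lemma 4, then the union is safe.

Property (U1) holds because each member of $\mathcal T_0$ contains a monochromatic port. For (U2), apply Lemma 4 inside each member of $\mathcal T$, and then to $\mathcal T$ itself.

### Step 3: wiring

Take $N$ disjoint copies of $U$, with port set $\Omega=[N]\times\Sigma$. Put $\omega=|\Omega|$. Let $\mathcal A$ consist of those sets of at least $\delta\omega$ ports that occur, in some colouring, as the set of all ports monochromatic in a given colour. Such a set is determined by a subset of $[N]\times E_0$. Thus $|\mathcal A|\le2^{\varepsilon\omega}$.

The *incidence multigraph* of a collection of triples from $\Omega^3$ joins a triple to $n\in[N]$ once for each of its entries of the form $(n,\sigma)$.

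**Claim.** For large $N$, there are collections of triples $W_1,\dots,W_p\subseteq\Omega^3$ such that:

* **(W1)** all entries of all the triples are distinct;
* **(W2)** their joint incidence multigraph has no cycle through at most $L^2$ triples;
* **(W3)** each $W_c$ meets $A_1\times A_2\times A_3$ for all $A_1,A_2,A_3\in\mathcal A$.

To prove this, choose $t=\lceil\eta\omega\rceil$ independent uniform triples for each $W_c$. By the Chernoff bound, the probability that some $W_c$ has fewer than $\delta^3t/2$ triples in some such product is at most
$$p\,2^{3\varepsilon\omega}\exp(-\delta^3t/8)=o(1)\qquad(N\to\infty).$$

The expected number of pairs of equal entries is at most
$$\binom{3pt}2\Big/\omega\le5p^2\eta t=\delta^3t/6$$
for large $N$. The expected number of cycles through $j$ triples is at most $(6pt/N)^j$, which is bounded independently of $N$.

By Markov's inequality, with probability at least $2/3-o(1)$ there are fewer than $\delta^3t/2$ equal pairs and short cycles in total. Fix an outcome that avoids both failures, and delete one triple from each equal pair and each short cycle. This proves the claim.

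### Step 4: the reduction

Given the input hypergraph, greedily assign an index $c(e)\in[p]$ to each hyperedge so that intersecting hyperedges receive different indices.

For each vertex $v$, take $N$ copies of $U$, called the *stores* of $v$. Their ports are indexed by $\Omega$.

For each hyperedge $e=(v_1,v_2,v_3)$ and each $(w_1,w_2,w_3)\in W_{c(e)}$, take a new copy of $C$, called a *gadget*. Identify its subgraph $D_i$ with the $D_i$-part of port $w_i$ of $v_i$, for $i=1,2,3$. Call the resulting graph $G$.

By (W1) and the choice of indices, each port is used at most once. So $G$ has bounded degree and linear size.

The incidence graph of gadgets and stores maps naturally to the multigraph of Step 3. This map is injective on the incidences at each gadget and at each store. It therefore sends cycles to closed non-backtracking walks. By (W2), no cycle passes through at most $L^2$ gadgets. Together with the first claim of Lemma 4, this also shows that the edges of a gadget outside $D$ belong to no store and to no other gadget.

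*Soundness.* Suppose that $G$ has a colouring that is not bad. By (U1), for each $v$ there is a colour $a(v)$ such that the set $A_v$ of its ports monochromatic in that colour has size at least $\delta\omega$. Thus $A_v\in\mathcal A$. If $a$ were constant on a hyperedge, (W3) would give a gadget in which $D$ is monochromatic. This contradicts (C2), so $a$ is a proper colouring.

*Completeness.* Let $a$ be a proper colouring of the hypergraph. Give all stores of $v$ colour $a(v)$, and colour the gadgets using (C1).

We first show that stores and gadgets glued according to an incidence forest form a safe graph. Use induction on the number of stores. It suffices to consider a tree, and a tree without stores is a single gadget. Otherwise, remove a store from the tree. Each remaining component is safe by induction and is attached to that store along one part of one port. Together with the other two parts, it is a safe extension of this port. Now (U2) applies.

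Let $S$ be a set of at most $L$ vertices of $G$. Select all stores meeting $S$. For each vertex or edge of $G[S]$ that lies in no store, select its gadget. At most $L^2$ gadgets are selected, so the selected objects induce an incidence forest. The graph $G[S]$ embeds in the graph obtained by gluing them along that forest, and is therefore safe. Hence $G$ is safe. ∎

## 4. Proof of Theorem 1

For part (a), take $k=2$ and $(F_1,F_2)=(F,H)$. For part (b), take $F_1=\dots=F_k=H$. Put $L=\max_a|V(F_a)|$. By Proposition 5, it suffices to find a safe class with no bad member, and a labelled graph $B$ satisfying (Y) and (N).

### 4.1 Bricks

Let $\mathcal K$ be the smallest class of uncoloured graphs that contains all $F_a$ and is closed under isomorphisms, subgraphs and sums.

Call $J\in\mathcal K$ *solid* if it has at least three vertices and, whenever it is a subgraph of a sum of two members of $\mathcal K$, it lies in one of them. Solid graphs are 2-connected. By induction on the construction of $\mathcal K$, every solid graph is a subgraph of some $F_a$.

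**Lemma 6.** Every nonempty $J\in\mathcal K$ has a spanning supergraph $J^+\in\mathcal K$ that is the union of a sequence of *pieces*. Each piece is solid, $K_1$ or $K_2$, and forms a sum with the union of its predecessors.

*Proof.* We prove by induction on $|V(J)|$ that, moreover, any prescribed vertex or edge can be placed in the first piece. This is clear if $J$ is solid, $K_1$ or $K_2$.

Otherwise, $J$ lies in a sum of two members of $\mathcal K$, neither of which contains $V(J)$. Restricting to $V(J)$ gives a sum $J_1\cup J_2$ of two smaller graphs. Say the prescribed element lies in $J_1$. Take a sequence for $J_1$ whose first piece contains that element. Follow it by a sequence for $J_2$ whose first piece contains $J_1\cap J_2$. ∎

Iterated sums of copies of $K_1$ and $K_2$ are forests. Since $F_1$ has a cycle, solid graphs exist. A *brick* is a solid graph with the maximum number of edges. Every brick in $J^+$ lies in a piece, and by maximality equals that piece.

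Call an edge set $M$ of a graph *thin* if it is a forest and no edge outside $M$ joins two vertices of the same component of $M$.

**Lemma 7.** The graph $J^+$ has:

(i) an independent set $I$ containing exactly one vertex of each brick;

(ii) a partition of its edges into three sets, each meeting every brick;

(iii) thin sets $M$ and $M'$, each containing an edge of every brick, such that all edges of $M$ meet $I$ and no edge of $M'$ does.

*Proof.* Add the pieces in order. Each piece has at most two old vertices, and if it has two, they form its only old edge.

For (i), when a brick is added and has no old vertex in $I$, put one of its new vertices in $I$. For (ii), a brick has at least three edges, of which at most one has already been assigned.

For (iii), when a brick has no edge of the set under construction, add one edge of the required kind that has a new endpoint. This preserves thinness. No old components are merged, and if the brick has two old vertices, their edge is outside the set, so they lie in different components.

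It remains to find the required edge. Let $z$ be the vertex of $I$ in the brick $P$. Since $z$ has degree at least two in $P$, there is a choice for $M$. If $P$ has at least four vertices, then $P-z$ is connected and has at least two edges, so there is a choice for $M'$.

If a brick has three vertices, then all solid graphs are triangles. In this case $J^+-I$ is an iterated sum of copies of $K_1$ and $K_2$. It is therefore a forest, and we take $M'=E(J^+-I)$. ∎

### 4.2 The case in which every $F_a$ contains a brick

This case includes part (b).

Call a coloured graph safe if each subgraph on at most $L$ vertices belongs to $\mathcal K$, ignoring colours, and contains no monochromatic brick. Since bricks are solid, this is a safe class. It has no bad member.

Let $J$ be the disjoint union of the $F_a$. A monochromatic $J^+$ is bad in any colour. A colouring of $J^+$ with no monochromatic brick is safe.

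For $i\in[3]$ and $a\in[k]$, use labels $x_i^a$ of type $\{i,i\}$, labels $q_i^a$ of type $\{0,i\}$, and labels $y_i$ of type $\{0,0\}$. Put $x_i=x_i^1$.

To *impose* $s\ne t$, add to $B$ a disjoint copy of $J^+$ labelled with $s$ and $t$ so that both occur in every brick. If both labels have type $\{j,j\}$, use Lemma 7(ii). If their types are $\{j,j\}$ and $\{j,j'\}$ with $j'\neq j$, put $I$ in class $j'$ and all other vertices in class $j$. Impose
$$x_i^a\ne x_i^b\quad(a\ne b),\qquad q_i^a\ne x_i^b\quad(a\ne b),\qquad y_i\ne q_i^a\quad(a\ge2).$$
Finally, add a copy of $J^+$ in class $0$, labelled with $y_1,y_2,y_3$ so that all three occur in every brick.

Suppose $B^\beta$ is not bad. For each $i$, the labels $x_i^a$ receive all $k$ colours. It follows that $\beta(q_i^a)=\beta(x_i^a)$ and then that $\beta(y_i)=\beta(x_i)$. The last copy of $J^+$ shows that these three colours are not all equal. This proves (N).

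For (Y), give the $x_i^a$ distinct colours, with $x_i^1$ receiving its prescribed colour. Set $\beta(q_i^a)=\beta(x_i^a)$ and $\beta(y_i)=\beta(x_i)$. Then no brick is monochromatic.

### 4.3 The remaining case

Now $k=2$. By symmetry, assume that $H$ contains a brick and $F$ does not. We control the red graph using the 2-density familiar from random Ramsey theory [14]:
$$m=\max\left\{\frac{e(F[S])-1}{|S|-2}: S\subseteq V(F),\ |S|\ge3\right\}.$$
Since $F$ has a cycle, $m>1$. For a vertex set $S$ in a coloured graph, put
$$\rho(S)=m(|S|-2)+1-e_{\rm red}(S).$$
Thus $\rho$ equals $1-2m$ on the empty set, $1-m$ on a single vertex, $0$ on a red edge, and $1$ on any other pair.

Call a coloured graph safe if every set $S$ of at most $L$ vertices satisfies:

* **(S1)** the graph induced on $S$ belongs to $\mathcal K$ and has no blue brick;
* **(S2)** $\rho(S)>0$ if $|S|\ge3$;
* **(S3)** $\rho(S)\ge1$ if $S$ spans a blue edge.

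Condition (S1) excludes a blue $H$, and (S2) excludes a red $F$.

To see that this is a safe class, only (S2) and (S3) for sums need checking. Let $S=S_1\cup S_2$ be split by a sum of safe graphs, with both $S_i$ strictly containing $S_0=S_1\cap S_2$. Then
$$\rho(S)=\rho(S_1)+\rho(S_2)-\rho(S_0).$$
The values listed above and the safety of the two sides give $\rho(S_i)\ge\rho(S_0)$. The inequality is strict unless $S_0$ is a blue edge.

If $S$ spans a blue edge, say in $S_1$, then $\rho(S)\ge\rho(S_1)\ge1$. If it does not and $|S|\ge3$, we may assume that $|S_1|\ge2$. Then $\rho(S)>\rho(S_1)\ge0$.

Let $\rho_F$ denote $\rho$ for the all-red colouring of $F$. It is nonnegative on sets of size at least two. A *heart* is an inclusion-minimal set $S\subseteq V(F)$ with $|S|\ge3$ and $\rho_F(S)=0$. Its edges are those of $F[S]$.

**Lemma 8.**

(i) A colouring of $F$ is safe if every heart has a blue edge.

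(ii) A colouring of $H^+$ is safe if its red edges form a thin set meeting every brick.

*Proof.* Condition (S1) is immediate in both cases.

In (i), $\rho(S)$ is $\rho_F(S)$ plus the number of blue edges in $S$. This gives (S3). It also gives (S2), because a set of size at least three with $\rho_F(S)=0$ contains a heart.

In (ii), a nonempty set $S$ spans at most $|S|-1$ red edges, and at most $|S|-2$ if it spans a blue edge. Now use $m>1$. ∎

**Lemma 9.**

(i) $E(F)$ can be partitioned into three sets, each meeting every heart.

(ii) $V(F)$ has a bipartition whose crossing edges can be partitioned into two sets, each meeting every heart.

*Proof.* We use the identity
$$\rho_F(S\cup S')+\rho_F(S\cap S')=\rho_F(S)+\rho_F(S')-e_F(S\setminus S',S'\setminus S).\tag{1}$$
Apply it to a partition of a heart into two nonempty parts. At most one part is a singleton, so at least $(1-m)-(1-2m)=m$ edges cross. In particular, every such cut has at least two edges. Also, a heart has minimum degree at least $m$ and at least three edges.

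We next list the hearts so that each shares at most one edge with the union of its predecessors. Start with one heart $W$. Maintain that $\rho_F(W)=0$ and that every heart contained in $W$ is listed.

Suppose an unlisted heart $S$ shares an edge with $F[W]$. By (1), both $\rho_F(S\cup W)$ and $\rho_F(S\cap W)$ are zero, and no edge joins $S\setminus W$ to $W\setminus S$. Since $S\not\subseteq W$, minimality gives $|S\cap W|=2$.

Any heart in $S\cup W$ that contains a vertex of $S\setminus W$ also contains two of its neighbours, both in $S$. It thus shares at least three vertices with $S$, and equals $S$ by (1) and minimality. We may therefore list $S$ and replace $W$ by $S\cup W$.

When no unlisted heart shares an edge with $F[W]$, start again with an unlisted heart. This produces the required order, and (i) follows greedily.

For (ii), every nonempty subgraph of $F$ has average degree less than $2m$. Order the vertices so that each has fewer than $2m$ earlier neighbours. Put each vertex on a side containing fewer than $m$ of its earlier neighbours. The last vertex of a heart has at least $m$ earlier neighbours in that heart, so no heart lies on one side. Every heart therefore has at least two crossing edges. Partition the crossing edges greedily along the list of hearts. ∎

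We now construct $B$. For $i\in[3]$ and $j\in\{0,1,2,3\}$, use the following labels:

* $b_j,r_j$ of type $\{j,j\}$;
* $x_i,\bar x_i$ of type $\{i,i\}$;
* $y_i,\bar y_i$ of type $\{0,0\}$;
* $c_i,q_i,\bar q_i$ of type $\{0,i\}$.

Take $I,M,M'$ in $H^+$ from Lemma 7. Let $B$ be the disjoint union of the graphs in the table, for all $i$ and $j$. Lemma 9 supplies rows 3–6. The last column gives the successive consequences of assuming that $B^\beta$ is not bad.

| | Labelled graph | Consequence |
|---|---|---|
| 1 | $F$ in class $j$, with all edges labelled $b_j$ | $b_j$ is blue |
| 2 | $H^+$ in class $j$, with $M$ labelled $r_j$ and the rest $b_j$ | $r_j$ is red |
| 3 | $F$ split between classes $0,i$ by Lemma 9(ii), with inner edges labelled $r_0,r_i$ and crossing edges $c_i$ | $c_i$ is blue |
| 4 | As in row 3, with crossing labels $q_i,\bar q_i$, both in every heart | $q_i,\bar q_i$ are not both red |
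| 5 | $F$ in class $i$, with labels $x_i,\bar x_i$, both in every heart | $x_i,\bar x_i$ are not both red |
| 6 | $F$ in class $0$, with labels $y_1,y_2,y_3$, all in every heart; another copy with $\bar y_1,\bar y_2,\bar y_3$ | Neither triple is all red |
| 7 | $H^+(s,t)$ for $(s,t)=(x_i,\bar q_i)$, $(\bar x_i,q_i)$, $(y_i,\bar q_i)$, $(\bar y_i,q_i)$ | $s,t$ are not both blue |

To define $H^+(s,t)$, let $s$ have type $\{j,j\}$, where $j\in\{0,i\}$. Put $H^+-I$ in class $j$, and put $I$ in the other of the classes $0,i$. Label $M'$ by $s$ and $M$ by $t$. Label the remaining edges by $b_j$ or $c_i$, according to their type.

For (N), suppose that $B^\beta$ is not bad.

* If every $x_i$ is blue, then every $\bar q_i$ is red, every $q_i$ is blue, and every $\bar y_i$ is red. This contradicts row 6.
* If every $x_i$ is red, then every $\bar x_i$ is blue, every $q_i$ is red, every $\bar q_i$ is blue, and every $y_i$ is red. This again contradicts row 6.

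For (Y), make all $b_j,c_i$ blue and all $r_j$ red. Give $x_i,y_i,q_i$ the prescribed colour $a_i$, and give their barred versions the opposite colour. In each copy of $F$ in the table, every heart has a blue edge. In each copy of $H^+$, the red edge set is exactly $M$ or $M'$. By Lemma 8, $B^\beta$ is safe.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $H$ be 2-connected. Put $h=|V(H)|$ and $f=|V(F)|$. By Theorem 1, we may assume that $F$ is a forest. Call a colouring *good* if it has no red $F$ and no blue $H$. Call a graph good if it has a good colouring.

We repeatedly use the following observation. If graphs are placed on the hyperedges of a hypergraph of girth greater than $h$, then every copy of $H$ in their union lies in one hyperedge. This holds because any two edges of $H$ lie on a common cycle of length at most $h$. Likewise, gluing two graphs at one vertex creates no new copy of $H$.

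In Sections 5.1 and 5.2, $F$ is a tree that is not a star.

### 5.1 Enforcers

The next lemma extends the enforcers constructed for $P_3$ in [9].

**Lemma 10.** There is a good graph $X$ with a vertex $w$ such that, in every good colouring of $X$, adding a red pendant edge at $w$ creates a red $F$.

*Proof.* By [6], there is an $(h-1)$-uniform hypergraph of girth greater than $h$ and chromatic number at least $2f$. Place a clique on each hyperedge and add a vertex $o$ adjacent to all others. Call this graph $Y$. Then $Y-o$ is $H$-free.

Every good colouring of $Y$ has at least $f$ red edges at $o$. Suppose otherwise. An $F$-free graph is $(f-2)$-degenerate, so the blue neighbours of $o$ split into $f-1$ sets spanning no red edge. Treat each red neighbour as a singleton set. This gives fewer than $2f$ sets, so one contains a hyperedge. That hyperedge and $o$ span a blue $K_h$, a contradiction.

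The *capacity* of a vertex in a good graph is the supremum of the numbers of red pendant edges that can be added there, to some good colouring, while keeping it good.

Some vertex of some good graph has finite capacity. Otherwise, attaching $Y$ by its vertex $o$ at any vertex of a good graph would always give a good graph: colour the new edges at $o$ red and $Y-o$ blue. Start with one vertex and attach $Y$ there. Attach $Y$ at every new vertex, and continue for $f$ generations. In a good colouring of the result, each vertex before the last generation has at least $f$ red edges to its children. This gives a red $F$, a contradiction.

Let $w_0\in V(X_0)$ have finite capacity $c$. If $c=0$, we are done. Otherwise, take an $(h-1)$-uniform hypergraph of girth greater than $h$ in which each hyperedge is assigned to one of its vertices, and each vertex receives exactly $c$ hyperedges. To obtain one, make such an assignment in the incidence graph $K_{h-1,c(h-1)}$ and lift it to a finite covering graph of large girth.

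Attach a copy of $X_0$ by $w_0$ at each hypergraph vertex. For each hyperedge, add a private vertex $z$. Place a copy of $H$ on the hyperedge and $z$, with $z$ adjacent to the assigned vertex. Call the result $X$.

The graph $X$ is good. Colour each of these specified edges red and the other edges of the copies of $H$ blue. Colour each $X_0$ so that it admits $c$ red pendant edges.

Suppose the hypergraph has $n$ vertices. In any good colouring of $X$, each of the $cn$ edge-disjoint copies of $H$ has a red edge meeting a hypergraph vertex. Each hypergraph vertex has at most $c$ red edges outside its copy of $X_0$. Hence each has exactly $c$, and any of them can serve as $w$. ∎

To *complete* an edge or a two-edge path $Q$, extend it to a copy of $H$ using new vertices. At each new vertex, attach a copy of $X$ by $w$. This may add an edge between the ends of a two-edge path.

In every good colouring, some edge within $V(Q)$ is red. In particular, a completed edge is always red.

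Conversely, suppose the sets $V(Q)$ of a collection of completions form a hypergraph of girth greater than $h$. Any choice of one edge from each $Q$ that forms an $F$-free graph gives a good colouring. Make the chosen edges red, colour the copies of $X$ well, and make all other edges blue.

### 5.2 Hardness for trees

We build *nodes* out of completed edges and paths. A node has designated vertices called *sockets*, and a vertex may be designated more than once. A *wire* is a completed path $uzv$, where $z$ is new and $u,v$ are sockets of different nodes. Each socket is used by at most one wire, and two nodes are joined by at most one wire.

A socket is *loaded* if its wire has a red edge at it. In a good colouring, every wire loads at least one of its sockets. Edges loading different sockets of a node lead to distinct vertices outside that node. When constructing a colouring, we can load either socket of a wire alone, by a red pendant edge to $z$.

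**Clause nodes.** For $j\in\{2,3\}$, a *$j$-node* has $j$ sockets. They cannot all be loaded, but any proper subset can be loaded by pendant edges without creating a red $F$.

If $F$ has at least $j$ leaves, delete $j$ leaves, complete all remaining edges, and put the sockets at the neighbours of the deleted leaves. This is a $j$-node.

It remains to construct a 3-node when $F$ is a path with $\ell\ge3$ edges. Put $\alpha=\lfloor(\ell-2)/2\rfloor$ and $\gamma=\ell-2-\alpha$, so that $\gamma\ge\max(\alpha,1)$. Complete a path $u_1u_2u_3$ and three paths $u_iz_iv_i$. At $z_i$, attach a path of $\alpha$ completed edges. At $v_i$, attach a path of $\gamma$ completed edges ending in a socket $s_i$.

Suppose all three sockets are loaded. No $z_iv_i$ is red, since it would give a red path of length $\alpha+\gamma+2=\ell$. Thus $u_iz_i$ or $u_iv_i$ is red, and each $u_i$ starts its own red path of length at least $\alpha+1$. Some edge $u_iu_j$ is red as well. This gives a red path of length at least $2\alpha+3\ge\ell$, a contradiction.

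If $s_i$ is not to be loaded, choose $z_iv_i$, the edges $u_jz_j$ for $j\ne i$, and an edge of $u_1u_2u_3$ at $u_i$. All red components are then paths of length at most $\ell-1$.

**Variable nodes.** Let $Q_0$ be the set of non-leaves of $F$. For $v\in Q_0$, let $\lambda(v)$ be its number of leaf neighbours. Choose $u$ maximising $\lambda$. Since $F$ is not a star, there is another vertex $u'\in Q_0$ with $\lambda(u')\ge1$.

Delete one leaf at each of $u,u'$ and complete the remaining edges. Put two *positive* sockets at $u$ and one *negative* socket at $u'$. Loading sockets of both signs creates a red $F$. Loading only the negative socket by a pendant edge does not.

Nor does loading both positive sockets by pendant edges. An embedding of $F$ in the resulting red tree would map $Q_0$ bijectively to itself, and would map the leaves outside $Q_0$. But the number of vertices of $Q_0$ with at least $\lambda(u')$ neighbours outside $Q_0$ has dropped by one.

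**The reduction.** Satisfiability is NP-complete for clauses of two or three literals when each variable occurs at most three times [15]. After eliminating pure literals and renaming, each variable occurs once negatively and at most twice positively.

Take a variable node for each variable and a $j$-node for each clause of size $j$. For each occurrence of a literal, connect a socket of its clause to a socket of the appropriate sign at its variable. Use a chain of wires passing through $h$ intermediate 2-nodes. The hypergraph of completions then has girth greater than $h$.

In a good colouring, each clause has an unloaded socket. Following its chain shows that the socket at the variable end is loaded. No variable has loaded sockets of both signs, so the selected literals give a satisfying assignment.

Conversely, select one true literal in each clause of a satisfied formula. Along its chain, let each wire load the socket nearer the variable. Along every other chain, let each wire load the socket nearer the clause. Every node receives an allowed set of loads, so the graph is good.

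Thus $(F,H)$-Arrowing is coNP-complete for every non-star tree $F$. Together with Hassan's theorem for stars, stated in Section 1, this gives hardness for every tree except $F=K_2$ and the pair $(F,H)=(P_3,K_3)$.

### 5.3 Hardness for forests

Let $T_1,\dots,T_s$ be the components of $F$, and put $\mathcal R_i=\{G:G\to(T_i,H)\}$. Outside the exceptions in Theorem 2, some component $T_j$ is covered by Section 5.2. Choose an inclusion-minimal $\mathcal R_i$ among those contained in $\mathcal R_j$.

The language $\mathcal R_i$ is coNP-hard. Either $T_i$ is itself covered by Section 5.2, or it is exceptional. In the latter case $T_i\subseteq T_j$, which forces $\mathcal R_i=\mathcal R_j$.

For each $l$ with $\mathcal R_l\ne\mathcal R_i$, minimality provides a fixed graph $G_l\in\mathcal R_l\setminus\mathcal R_i$. For all other $l$, let $G_l$ be a copy of the input $G$. Let $G'$ be the disjoint union of the $G_l$.

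If $G\in\mathcal R_i$, then every colouring of $G'$ without a blue $H$ has a red $T_l$ in each $G_l$. Hence $G'\to(F,H)$. If $G\notin\mathcal R_i$, every $G_l$ has a colouring without a red $T_i$ or a blue $H$. Since $T_i$ and $H$ are connected, $G'$ is good. This proves the hardness assertion of Theorem 2.

### 5.4 The polynomial cases

Let $F$ be the disjoint union of $a$ copies of $P_3$ and $b$ copies of $K_2$, where $a=0$ or $H=K_3$. Suppose $G$ is good, and take a good colouring with an inclusion-maximal red graph $R$. Let $Z$ be the set of vertices of red degree greater than $f$. Then $|Z|<f$, since otherwise $F$ embeds greedily in $R$.

All edges at $Z$ are red. Indeed, making all edges at $v\in Z$ red creates no $F$: the component of a new copy through $v$ could be replaced by an old red star centred at $v$.

If $R$ contains $a$ disjoint copies of $P_3$, then it has a vertex cover of size less than $f$. So $R-Z$ has at most $f^2$ edges. We can enumerate and test all such colourings in polynomial time. This includes the case $a=0$.

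Otherwise $H=K_3$. Let $R_0$ be the union of the components of $R-Z$ with at least two edges. Let $\nu(R_0)$ be its maximum number of disjoint copies of $P_3$. Greedy embedding gives
$$|Z|+\nu(R_0)<a.\tag{2}$$
The graph $R_0$ has maximum degree at most $f$, and each of its vertices is within distance two of a maximal family of disjoint copies of $P_3$. Its size is therefore bounded in terms of $F$. The remaining red edges form a matching in $G-Z-V(R_0)$.

Enumerate all bounded-size pairs $(Z,R_0)$ satisfying (2). Colour $R_0$ and all edges at $Z$ red. By (2), adding any red matching in $G-Z-V(R_0)$ creates no $F$. It remains to decide whether such a matching meets every triangle that has no red edge yet.

As in [9], weight each edge by the number of those triangles containing it. A matching contains at most one edge of each triangle. It therefore meets them all exactly when its weight equals their number. A maximum-weight matching computation decides this in polynomial time. ∎
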